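\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\newtheorem{corol}[propo]{Corollary}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\ST}{\mathsf{G}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The value of a $p$-constant character]{The value of an irreducible character constant at the $p$-singular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Groups of Lie type; Irreducible characters; $p$-singular elements; Semisimple characters}
\subjclass[2020]{20C15, 20C33}

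\begin{abstract}
A character of a finite group is $p$-constant if it takes the same value $c$ at all elements of order divisible by the prime $p$. Pellegrini and Zalesski described the irreducible $p$-constant characters of the finite simple groups, leaving open the groups of Lie type in non-defining characteristic with non-cyclic Sylow $p$-subgroups. We settle this case for every prime. It follows that for simple groups $c\in\{-1,0,1\}$, apart from one character of $M_{22}$ and one character of certain groups $PSL_3(q)$ and $PSU_3(q)$.

We then prove that an irreducible $p$-constant character $\chi$ of an arbitrary finite group satisfies $c=\chi(1)$ or $|c|\leq 2$, and we determine the simple groups responsible for equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $p$ be a prime divisor of $|G|$ and let $\varSigma_p(G)$ be the set of $p$-singular elements of $G$. A character $\chi$ of $G$ is \emph{$p$-constant with value $c$} if $\chi(g)=c$ for every $g\in\varSigma_p(G)$. Restriction to a Sylow $p$-subgroup shows that $c$ is an integer congruent to $\chi(1)$ modulo $|G|_p$. For irreducible $\chi$, the case $c=0$ is that of the characters of $p$-defect $0$.

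This notion was introduced by Pellegrini and Zalesski \cite{PZ}. They proved that $c\in\{-1,0,1\}$ if $\chi$ is irreducible and the Sylow $p$-subgroups are cyclic \cite[Theorem 1.3]{PZ}. For simple $G$, their main result \cite[Theorem 1.5]{PZ} gives the same conclusion with two exceptions. One is the character of degree $385$ of $M_{22}$, where $p=3$ and $c=-2$. The other is the whole class of groups of Lie type of characteristic $r\neq p$ with non-cyclic Sylow $p$-subgroups, where no restriction on $c$ is obtained.

Some information on this class has been found since. Pellegrini \cite{Pe} treated $PSL_3(q)$ and $PSU_3(q)$. He also pointed out a consequence of a theorem of L\"ubeck and Malle on zeros of characters \cite[Theorem 1]{LM}: for odd $p$, non-trivial examples have $p$-rank at most $2$, except possibly in $PSL_5(q)$, $PSU_5(q)$ and $E_8(q)$. Dolfi, Pacifici and Sanus \cite{DPS} studied arbitrary groups with a faithful irreducible $p$-constant character of non-zero defect. They characterized the $p$-solvable ones and showed that the others are almost simple.

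Our first result is a complete classification in the open case. For $\ep=\pm1$ we use the notation $SL_n^\ep(q)$ and $E_6^\ep(q)$, where $\ep=-1$ refers to the twisted group. In ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$ the parameter $q$ is an odd power of $2$ or $3$. The Tits group is counted among the sporadic groups. A simple group of Lie type is written $S=H/Z(H)$ with $H$ of simply connected type, and $H^*$ is the dual group of $H$. If $s\in H^*$ is semisimple with connected centralizer, then $\chi_s$ denotes the corresponding semisimple character, of degree $|H^*:C_{H^*}(s)|_{r'}$.

\begin{theo}\label{th1}
Let $S$ be a simple group of Lie type of characteristic $r\neq p$ with non-cyclic Sylow $p$-subgroups, and let $1_S\neq\chi\in\Irr S$. Then $\chi$ is $p$-constant with value $c\neq0$ if, and only if, one of the following holds:
\begin{itemize}
\item[(1)] $S=PSL_2(q)$, $p=2$, $q\equiv\ep\pmod 4$, and either $(\chi(1),c)=(q,\ep)$, or $(q-\ep)_2=4$ and $(\chi(1),c)=(\frac{q+\ep}{2},-\ep)$;
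\item[(2)] $S=PSL_3^\ep(q)$, $p=3$, $(q-\ep)_3=3$, and $(\chi(1),c)$ is one of
$$(q^3,\ep),\qquad (q^2+\ep q,\,2),\qquad \bigl(\tfrac13(q+\ep)(q^2+\ep q+1),\,-\ep\bigr);$$
\item[(3)] $S$, $p$ and $c$ are as in Table {\rm\ref{tab1}}, and $\chi=\chi_s$, where $s$ lies in the unique conjugacy class of elements of order $p$ of $H^*$.
\end{itemize}
\end{theo}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
$$\begin{array}{l|c|l|l|r}
S & p & \text{condition} & |C_{H^*}(s)| & c\\ \hline
{}^2G_2(q) & 2 & \text{none} & 2\,|PSL_2(q)| & -1\\
{}^2F_4(q) & 3 & (q+1)_3=3 & |SU_3(q)| & 1\\
{}^2F_4(q) & 5 & (q+\ep\sqrt{2q}+1)_5=5 & (q+\ep\sqrt{2q}+1)\,|{}^2B_2(q)| & 1\\
F_4(q) & 5 & (q^2+1)_5=5 & (q^2+1)\,|Sp_4(q)| & -1\\
E_6^\ep(q) & 5 & (q^2+1)_5=5 & (q^2+1)(q-\ep)\,|SL_4^{-\ep}(q)| & 1\\
E_7(q) & 5 & (q^2+1)_5=5 & (q^2+1)\,|SL_2(q)|\,|Spin_8^-(q)| & 1\\
E_8(q) & 11 & \Phi_5(\ep q)_{11}=11 & \Phi_5(\ep q)\,|SL_5^\ep(q)| & -1
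\end{array}$$
\caption{Here $\Phi_d$ is the $d$-th cyclotomic polynomial.}\label{tab1}
\end{table}

The characters in (1) are visible in the character table of $PSL_2(q)$, and those in (2) were found in \cite[Section 4]{Pe}. Together with the results of \cite{PZ}, Theorem \ref{th1} completes the solution of \cite[Problem 1.2]{PZ}, which asks for the irreducible $p$-constant characters of the quasi-simple groups. In particular, the main theorem of \cite{PZ} takes the following final form.

\begin{theo}\label{main}
Let $G$ be a finite simple group and let $\chi\in\Irr G$ be $p$-constant with value $c$. Then one of the following holds:
\begin{itemize}
\item[(1)] $c\in\{-1,0,1\}$;
\item[(2)] $G=M_{22}$, $p=3$, $\chi(1)=385$ and $c=-2$;
\item[(3)] $G=PSL_3^\ep(q)$, $p=3$, $(q-\ep)_3=3$, $\chi(1)=q^2+\ep q$ and $c=2$.
\end{itemize}
\end{theo}

The method applies equally to sums of irreducible characters that are conjugate under automorphisms. This allows us to deal with the almost simple groups arising in \cite{DPS}.

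\begin{theo}\label{th3}
Let $G$ be an almost simple group with socle $S$ and non-cyclic Sylow $p$-subgroups. Let $\chi\in\Irr G$ be faithful and $p$-constant with value $c\neq0$. Then $p$ does not divide $|G:S|$, and one of the following holds:
\begin{itemize}
\item[(1)] $\chi|_S$ is irreducible;
\item[(2)] $p>2$, $S=PSL_2(q)$ with $q$ a power of $p$, and either $c=\pm1$ and $\chi(1)=q+c$, or $q$ is a square, $c=\pm2$ and $\chi(1)=2q+c$;
\item[(3)] $c=\pm1$, the pair $(S,p)$ is one of
$$(Sp_4(2^f),3),\quad (P\Omega_8^+(q),5),\quad (G_2(3^f),5),\quad (F_4(2^f),7),\quad ({}^2F_4(2^f),11),$$
where $q\equiv\pm2\pmod 5$, and $\chi|_S=\sum_s\chi_s$, with $s$ running over representatives of the classes of elements of order $p$ of $H^*$.
\end{itemize}
\end{theo}

Each of the five families in (3) contains examples. In case (1) we do not decide which extensions of a $p$-constant character of $S$ remain $p$-constant; this is not needed for the following result on all finite groups. Note that $c=\chi(1)$ just means that $\varSigma_p(G)\subseteq\Ker(\chi)$.

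\begin{theo}\label{th4}
Let $G$ be any finite group and let $\chi\in\Irr G$ be $p$-constant with value $c\neq\chi(1)$. Then $|c|\leq2$. If $|c|=2$, then $\Ker(\chi)$ is a $p'$-group, $G/\Ker(\chi)$ is almost simple with socle $S$ of index prime to $p$, and one of the following holds:
\begin{itemize}
\item[(1)] $p=3$, and $S=M_{22}$ or $S=PSL_3^\ep(q)$ with $(q-\ep)_3=3$;
\item[(2)] $p>2$ and $S=PSL_2(p^{2k})$ for some $k\geq1$.
\end{itemize}
Conversely, every such pair $(S,p)$ occurs.
\end{theo}

Pellegrini proposed two conjectures on characters with $|c|>1$, see \cite[Section 4]{Pe}. They are the assertions of the next corollary, without the hypothesis $c\neq\chi(1)$.

\begin{corol}\label{cor}
Let $\chi\in\Irr G$ be $p$-constant with value $c\neq\chi(1)$, and suppose that $|c|>1$. Then $p$ is odd and the Sylow $p$-subgroups of $G$ are homocyclic (in fact, elementary abelian). If $G$ is perfect, then $p=3$, $c=\pm2$ and $|G|_3=9$.
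\end{corol}

The added hypothesis is necessary. The Frobenius group $2^6:(7:9)$ has a $2$-constant irreducible character with $c=\chi(1)=3$. The perfect Frobenius group $11^2:SL_2(5)$, which already appears in \cite{Pe}, has an $11$-constant one with $c=\chi(1)=6$.

Section \ref{sec2} contains the facts we need on normal subgroups. In Section \ref{sec3} we apply Lusztig restriction to maximal tori. This shows that either the character is unipotent, or all non-trivial $p$-elements of the dual simple group are conjugate under automorphisms. The unipotent characters are then handled by differentiating their degree polynomials at a root of unity. (Tori of order divisible by $p$ and congruences for degrees were used earlier in the study of simple endotrivial modules \cite{LMS,LM}.) The conjugacy condition is analysed in Section \ref{sec4}, and Theorems \ref{th1} and \ref{main} are proved in Section \ref{sec5}. Section \ref{sec6} treats almost simple groups, and Section \ref{sec7} contains the proof of Theorem \ref{th4}.

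\section{Normal subgroups}\label{sec2}

The following reduction is due to Dolfi, Pacifici and Sanus \cite{DPS}. We include a short proof of the form that we use.

\begin{lemma}\label{red}
Let $\chi\in\Irr G$ be faithful and $p$-constant with value $c\neq0$. Then $G$ has a unique minimal normal subgroup $N$, and $p$ does not divide $|G:N|$. If $N$ is abelian then $c=-1$. Otherwise $G$ is almost simple.
\end{lemma}

\begin{proof}
Let $N\neq1$ be normal in $G$. As $1_N$ is not a constituent of $\chi|_N$, the sum of $\chi$ over any coset of $N$ is zero. So no coset consists of $p$-singular elements, and $p\nmid|G:N|$. A second minimal normal subgroup would have order divisible by $p$ and would embed in the quotient by the first one. Hence there is only one, which we now call $N$.

Suppose that $N$ is abelian. Then $N$ is a Sylow $p$-subgroup, $G=N\rtimes K$, and every $p$-regular element is conjugate to an element of $K$. Thus $\chi-c\cdot1_G=\alpha^G$ for some class function $\alpha$ of $K$. Taking inner products with the irreducible characters of $G/N\cong K$ gives $\alpha=-c\cdot 1_K$. So $\chi=-c(1_K^G-1_G)$, and the irreducibility of $\chi$ forces $c=-1$.

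Suppose that $N=S\times K$ with $S$ non-abelian simple and $K\neq1$. Take a $p$-element $1\neq x\in S$. The sum of $\chi$ over $xK$ is $c|K|\neq0$, so some constituent of $\chi|_N$ is trivial on $K$. By Clifford's theorem, every constituent is non-trivial on exactly one simple factor of $N$. Hence $\chi|_N=\alpha+\beta$, where $\alpha$ is a character of $N/K$ and $\beta\neq0$ is a character of $N/S$ without trivial constituent. But $c=\chi(xy)=\alpha(x)+\beta(y)$ for all $y\in K$, so $\beta$ is constant. This is a contradiction.
\end{proof}

\begin{lemma}\label{coset}
Let $N$ be normal in $G$ and let $\chi\in\Irr G$ be $p$-constant with value $c\neq 0$. If some $N$-class of non-trivial $p$-elements of $N$ is $G$-invariant, then $\chi|_N$ is irreducible.
\end{lemma}

\begin{proof}
Let $x$ lie in this class. Every coset of $N$ contains some $g\in C_G(x)$, and one of $g$, $gx$ is $p$-singular. So $\chi$ does not vanish identically on any coset of $N$. By a theorem of Navarro \cite[Theorem A]{Na}, this is equivalent to the irreducibility of $\chi|_N$.
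\end{proof}

\section{Groups of Lie type}\label{sec3}

In Sections \ref{sec3}--\ref{sec5}, $S$ is a simple group of Lie type of characteristic $r\neq p$ with non-cyclic Sylow $p$-subgroups. Let $\HH$ be a simple algebraic group and $F$ a Steinberg endomorphism giving rise to $S$. Set $H=\HH^F$ and $Z=Z(H)$. We take $\HH$ simply connected, so that $S=H/Z$. In Lemmas \ref{tori} and \ref{ss} we also allow $\HH$ to be adjoint, in which case $Z=1$ and $H$ is the group of inner-diagonal automorphisms of $S$. Let $\HH^*$ be the dual group, $H^*$ its group of fixed points, and $S^*=[H^*,H^*]$.

By a maximal torus $T$ of $H$ we mean the fixed points of a given $F$-stable maximal torus of $\HH$. We write $R_T$ and ${}^*R_T$ for Deligne--Lusztig induction and restriction, so that
$${}^*R_T(f)=\sum_{\lam\in\Irr T}(f,R_T(\lam))\,\lam,\qquad {}^*R_T(1_H)=1_T.$$
We use the following standard facts; see \cite[Chapters 12--14]{DM} or \cite[Chapter 2]{GM}.

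\begin{itemize}
\item[(F1)] The $H$-classes of pairs $(T,\lam)$ correspond to the $H^*$-classes of pairs $(T^*,s)$ with $s\in T^*$, and $\lam$ and $s$ have the same order. We also write $R_{T^*}(s)$ for $R_T(\lam)$. Each irreducible character of $H$ occurs in some $R_{T^*}(s)$ and determines the $H^*$-class of $s$; it is unipotent if $s=1$. The constituents of $R_T(\lam)$ lie over $\lam|_Z$. If $\HH$ is simply connected and $s\in S^*$, then $\lam|_Z=1_Z$ \cite[Lemma 4.4]{NT}.
\item[(F2)] Every automorphism of $S$ is induced by a bijective endomorphism of $\HH$ commuting with $F$. It permutes the $R_{T^*}(s)$ in the same way as a suitable dual automorphism of $H^*$ permutes the pairs $(T^*,s)$, see \cite[Section 7]{Ta}. Diagonal automorphisms fix each $R_{T^*}(s)$, and the dual of a field automorphism is a field automorphism.
\item[(F3)] The value ${}^*R_T(f)(t)$ is a linear combination of the values $f(tu)$ with $u\in C_H(t)$ unipotent, and it equals $f(t)$ if $t$ is regular. The value $R_T(h)(g)$ is a linear combination of the values of $h$ at conjugates of the semisimple part of $g$.
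\end{itemize}

We study characters satisfying the following condition.
\begin{itemize}
\item[$(*)$] $\Theta=\theta_1+\cdots+\theta_t$, where the $\theta_i$ are distinct non-trivial irreducible characters of $H/Z$, conjugate under $\Aut(S)$, and $\Theta(g)=c\neq0$ for all $g\in\varSigma_p(H/Z)$.
\end{itemize}

\begin{lemma}\label{tori}
If $\Theta$ satisfies $(*)$, then one of the following holds:
\begin{itemize}
\item[(a)] the $\theta_i$ are unipotent, and $(\Theta,R_T(1_T))=c$ for every maximal torus $T$ such that $p$ divides $|T/Z|$;
\item[(b)] no $\theta_i$ is unipotent, and $(\Theta,R_T(\lam))=-c$ for every maximal torus $T$ and every non-trivial $\lam\in\Irr (T/Z)$ of $p$-power order.
\end{itemize}
If $\HH$ is simply connected and {\rm(b)} holds, then all non-trivial $p$-elements of $S^*$ are conjugate under $\Aut(S^*)$.
\end{lemma}

\begin{proof}
The function $f=\Theta-c\cdot1_H$ vanishes at every element of $H$ whose $p$-part is not in $Z$. By (F1) and (F3), ${}^*R_T(f)$ is a function on $T/Z$ vanishing on $\varSigma_p(T/Z)$. Let $1_T\neq\lam\in\Irr(T/Z)$ have $p$-power order. Then $\lam$ equals $1$ at the $p$-regular elements, so $\lam\cdot{}^*R_T(f)={}^*R_T(f)$. Comparing the coefficients of $\lam$, we get
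$$(\Theta,R_T(1_T))-c=(\Theta,R_T(\lam)).$$
By (F2), either all or none of the $\theta_i$ are unipotent. In the first case $(\Theta,R_T(\lam))=0$, and in the second $(\Theta,R_T(1_T))=0$. This gives (a) and (b).

In case (b), let $1\neq s\in S^*$ be a $p$-element and let $s\in T^*$. By (F1), some $\theta_i$ occurs in $R_{T^*}(s)$. The last assertion now follows from (F1) and (F2).
\end{proof}

We first consider case (a). Let $P_H(x)$ and $P_T(x)$ be the order polynomials giving $|H|_{r'}$ and $|T|$ at $x=q$ (at $x=\sqrt q$ for the Suzuki and Ree groups). We attach to $p$ a polynomial $\Phi$, and denote by $a$ its multiplicity in $P_H$.

Suppose that $S$ is not a Suzuki or Ree group. If $p$ is odd, put $\Phi=\Phi_d$, where $d$ is the order of $q$ modulo $p$. Then $a$ is the $p$-rank of $H$ \cite[Theorem 4.10.3]{GLS}, so $a\geq2$. If $p=2$, choose $\Phi\in\{\Phi_1,\Phi_2\}$ so that $a$ is as large as possible. Then $a\geq2$ unless $S=PSL_2(q)$. In either case, if $\Phi^k$ divides $P_T$, then $T$ contains a direct product of $k$ cyclic groups of order $\Phi(q)$ \cite[Section 25.1]{MT}, and hence an elementary abelian group of order $p^k$.

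Among the Suzuki and Ree groups, our hypothesis on Sylow subgroups leaves only ${}^2G_2(q)$ with $p=2$, and ${}^2F_4(q)$ with $p\mid q^4-1$. In the latter case let $\Phi$ be the one among $x^2\pm1$, $x^2\pm\sqrt2x+1$ for which $p$ divides $\Phi(\sqrt q)$. Then $a=2$, and the list of maximal tori in \cite{Sh} shows that $P_T$ is coprime to $\Phi$ whenever $p\nmid|T|$.

\begin{lemma}\label{double}
Suppose that $(S,p)$ is none of
$$(PSL_2(q),2),\qquad ({}^2G_2(q),2),\qquad (PSL_3^\ep(q),3)\ \text{ with }(q-\ep)_3=3.$$
Then $\Phi^2$ divides $P_H/P_T$ for every maximal torus $T$ with $p\nmid|T/Z|$.
\end{lemma}

\begin{proof}
The case of ${}^2F_4(q)$ has just been noted. Otherwise, let $z$ be the $p$-rank of $Z$. If $p\nmid|T/Z|$, then the multiplicity of $\Phi$ in $P_T$ is at most $z$. So we are done if $a\geq z+2$, and in particular if $z=0$.

If $z=2$, then $H$ is of untwisted type $D_n$ and $a=n\geq4$. If $z=1$, then either $p=2$, or $p\mid q-\ep$ and $H$ is $SL_n^\ep(q)$ or $E_6^\ep(q)$. Here $a$ is the rank of $\HH$, except possibly in type ${}^2D_n$ with $n\geq4$, where $a\geq n-1\geq 3$. So only two cases remain, both with $a=2$.

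For $H=Sp_4(q)$ and $p=2$, the maximal tori have orders $(q\pm1)^2$, $q^2-1$ and $q^2+1$. For $H=SL_3^\ep(q)$, $p=3$ and $9\mid q-\ep$, they have orders $(q-\ep)^2$, $q^2-1$ and $q^2+\ep q+1$. In each list only the last torus satisfies $p\nmid|T/Z|$, and its order polynomial is coprime to $\Phi$.
\end{proof}

\begin{propo}\label{unip}
If case {\rm(a)} of Lemma {\rm\ref{tori}} holds, then $(S,p)=(PSL_2(q),2)$, or $(S,p)=(PSL_3^\ep(q),3)$ with $(q-\ep)_3=3$.
\end{propo}

\begin{proof}
Let $S={}^2G_2(q)$ and $p=2$. The maximally split torus $T$ has even order $q-1$, and $R_T(1_T)=1_S+St$, where $St$ is the Steinberg character. So $\Theta=St$. This is impossible, as $St$ vanishes at the elements of order $6$.

It remains to obtain a contradiction when Lemma \ref{double} applies. Let $W$ be the Weyl group of $\HH$ and let $T_w$ be a maximal torus of type $w\in W$. The degree polynomial of a unipotent character $\theta$ is
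$$D_\theta(x)=\frac1{|W|}\sum_{w\in W}(-1)^{\ell(w)}\,(\theta,R_{T_w}(1))\,\frac{P_H(x)}{P_{T_w}(x)},$$
see \cite[Section 2.3]{GM}. These polynomials were determined by Lusztig \cite[13.8, 13.9]{Ca}. One has $D_{1_H}=1$, while for $\theta\neq1_H$
$$D_\theta(x)=b\,x^k\prod_{j=1}^m(x-\xi_j),$$
where $b>0$, $k\geq1$ and the $\xi_j$ are roots of unity.

Automorphisms permute the $R_T(1_T)$ and preserve the polynomials $P_T$. So all the $\theta_i$ have the same degree polynomial $D$, and
$$tD(x)-c=\frac1{|W|}\sum_{w\in W}(-1)^{\ell(w)}\bigl((\Theta,R_{T_w}(1))-c\bigr)\frac{P_H(x)}{P_{T_w}(x)}.$$
By Lemmas \ref{tori}(a) and \ref{double}, each summand is zero or divisible by $\Phi^2$. Hence a root $\zeta$ of $\Phi$ satisfies $D(\zeta)=c/t\neq0$ and $D'(\zeta)=0$.

If $|\xi|=|\zeta|=1$ and $\xi\neq\zeta$, then $\zeta/(\zeta-\xi)$ has real part $1/2$. Therefore
$$0=\operatorname{Re}\frac{\zeta D'(\zeta)}{D(\zeta)}=k+\sum_{j=1}^m\operatorname{Re}\frac{\zeta}{\zeta-\xi_j}=k+\frac m2>0,$$
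a contradiction.
\end{proof}

We turn to case (b). Suppose that $s\in H^*$ is semisimple and $C_{\HH^*}(s)$ is connected. Let $\rho_s$ be the average of the $R_{T_w^*}(s)$, where $w$ runs over the Weyl group of $C_{\HH^*}(s)$. Then $\rho_s=\pm\chi_s$, where $\chi_s$ is the irreducible semisimple character. Moreover, $(\rho_s,R_{T^*}(s'))$ is $1$ if $s'$ is $H^*$-conjugate to $s$, and $0$ otherwise; see \cite[Section 2.6]{GM}. Part (1) of the next lemma is well known in its dual form, concerning block components of Gelfand--Graev characters, cf.\ \cite{Hi}.

\begin{lemma}\label{ss}
Suppose that $p$ does not divide the order of the fundamental group of the root system of $\HH$. Let $s_1,\ldots,s_k$ represent the classes of non-trivial $p$-elements of $H^*$.
\begin{itemize}
\item[(1)] Each $\chi_{s_j}$ is trivial on $Z$, and $\rho_{s_1}+\cdots+\rho_{s_k}$ takes the value $-1$ on $\varSigma_p(H)$.
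\item[(2)] If $\Theta$ is as in Lemma {\rm\ref{tori}(b)}, then $c=\pm1$ and $\Theta=\chi_{s_1}+\cdots+\chi_{s_k}$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypothesis implies that $p\nmid|Z|$ and that each $C_{\HH^*}(s_j)$ is connected \cite[Proposition 14.20]{MT}. In particular, characters of $p$-power order of a maximal torus are trivial on $Z$, and so are the $\chi_{s_j}$.

(1) Put $\pi=1_H+\sum_j\rho_{s_j}$. For every $T$, the function ${}^*R_T(\pi)$ is the sum of all $\lam\in\Irr T$ of $p$-power order, including $1_T$. So it vanishes on $\varSigma_p(T)$. As $\pi$ is a linear combination of Deligne--Lusztig characters, we have $\pi=|W|^{-1}\sum_{w\in W}R_{T_w}({}^*R_{T_w}(\pi))$ by \cite[12.12]{DM}. By (F3), $\pi$ vanishes on $\varSigma_p(H)$.

(2) Averaging in Lemma \ref{tori}(b) gives $(\Theta,\rho_{s_j})=-c$ for every $j$. Since $\Theta$ is multiplicity free, $c=\pm1$ and every $\chi_{s_j}$ occurs in $\Theta$. There is no other constituent, because the set of the $\chi_{s_j}$ is $\Aut(S)$-invariant.
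\end{proof}

\section{Conjugacy of $p$-elements}\label{sec4}

Here $\HH$ is simply connected, so $\HH^*$ is adjoint and $S^*$ is simple. We determine when the last assertion of Lemma \ref{tori} can hold. Groups with a single class of non-trivial $p$-elements were studied in \cite{KNST}. We need to allow automorphisms and to have an explicit list, so we argue directly. For semisimple $s\in H^*$, let $\Psi(s)$ be the root system of $C^\circ_{\HH^*}(s)$.

\begin{lemma}\label{count}
Suppose that $S$ is not a Suzuki or Ree group. Let $E$ be an elementary abelian subgroup of order $p^k$, $k\geq2$, of a maximal torus of $H^*$, and suppose that $|\Psi(s)|$ is the same for all $1\neq s\in E$. Then the number of positive roots of $\HH^*$ is at least $(p^k-1)/(p-1)$. If $q\not\equiv\pm1\pmod p$, it is at least twice this number.
\end{lemma}

\begin{proof}
Take the roots with respect to the given torus. For a hyperplane $M$ of $E$, let $n_M$ be the number of pairs of roots $\pm\alpha$ whose kernel on $E$ is $M$. By hypothesis, $\sum_{M\ni s}n_M$ does not depend on $s\neq1$. The point-hyperplane incidence matrix of a finite projective space is invertible and has constant row sums. Hence all the $n_M$ are equal. They are non-zero because $E$ is not central, and the first bound follows.

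For each root $\alpha$ there is a root $\beta$ with $\alpha\circ F=q\beta$, so that $\alpha|_E=q\beta|_E$. Thus $\alpha$ and $\beta$ have the same kernel on $E$. If $\alpha|_E\neq0$ and $q\not\equiv\pm1\pmod p$, then $\beta\neq\pm\alpha$. So $n_M\geq2$ in this case.
\end{proof}

\begin{propo}\label{conj}
Suppose that the non-trivial $p$-elements of $S^*$ are conjugate under $\Aut(S^*)$. Then one of the following holds:
\begin{itemize}
\item[(1)] $(S,p)=(PSL_2(q),2)$ with $q\equiv\pm3\pmod8$, or $(S,p)=(PSL_3^\ep(q),3)$ with $(q-\ep)_3=3$;
\item[(2)] $(S,p)$ is as in Table {\rm\ref{tab1}};
\item[(3)] $(S,p)$ is as in Theorem {\rm\ref{th3}(3)}, and $H^*$ has more than one class of elements of order $p$.
\end{itemize}
Conversely, for every pair in Table {\rm\ref{tab1}} the group $H^*$ has a single class of non-trivial $p$-elements, with the centralizer order given there.
\end{propo}

\begin{proof}
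The Sylow $p$-subgroups of $S^*$ have exponent $p$. Automorphisms of $S^*$ come from bijective endomorphisms of $\HH^*$. So the systems $\Psi(s)$, for $s\in S^*$ of order $p$, all have the same number of roots and the same number of irreducible components. Root lengths are also preserved, unless $\HH$ has type $B_2$ or $F_4$ with $r=2$, or type $G_2$ with $r=3$.

\smallskip
(i) \emph{The case $p=2$.} The Sylow $2$-subgroups of $S^*$ are elementary abelian and $r$ is odd. By Walter's theorem \cite{Wa}, $S$ is $PSL_2(q)$ with $q\equiv\pm3\pmod 8$, or ${}^2G_2(q)$. The latter group has a single class of non-trivial $2$-elements, with centralizer $2\times PSL_2(q)$ \cite{Wd}. From now on $p$ is odd, and so $a\geq2$.

\smallskip
(ii) \emph{Linear and unitary groups.} Let $S^*=PSL_n^\ep(q)$. Suppose first that $p\mid q-\ep$, so that $n\geq3$, and let $\omega$ be a primitive $p$-th root of unity. If $n\geq4$, then $\Psi(s)$ has at most one component for $s=\diag(\omega,\omega^{-1},1,\ldots,1)$, and at least two for $s=\diag(\omega,\omega,\omega^{-1},\omega^{-1},1,\ldots,1)$. If $n=3$ and $p\geq5$, then $\diag(\omega,\omega^{-1},1)$ is regular, while $\diag(\omega,\omega,\omega^{-2})$ is neither regular nor central. Hence $n=p=3$. Since $S^*$ has no element of order $9$, we get $(q-\ep)_3=3$.

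Suppose next that $\ep q$ has order $m\geq2$ modulo $p$. Then $n\geq2m$, as $a\geq 2$. An element $y\in SL_m^\ep(q)$ of order $p$ has $m$ distinct eigenvalues, all different from $1$. So $\Psi(y\oplus1)$ has at most one component and $\Psi(y\oplus y\oplus1)$ has at least $m$, a contradiction.

\smallskip
(iii) \emph{Symplectic and orthogonal groups.} Let $\HH^*$ have type $X_n$, where $X\in\{B,C\}$ and $n\geq2$, or $X=D$ and $n\geq4$. For even $q$ we identify types $B$ and $C$. Let $m$ be the order of $q^2$ modulo $p$. By the order formulas, $a\geq2$ means that $n\geq2m$, with $n>2m$ in type ${}^2D_n$. Hence the natural module decomposes as $U\perp U\perp V_0$, where $\dim U=2m$ and $U$ has an isometry $y$ of order $p$ with $2m$ distinct eigenvalues different from $1$. Put
$$y_1=y\oplus1\oplus1,\qquad y_2=y\oplus y\oplus1.$$
Then $\Psi(y_1)$ has type $X_{n-m}$ and $\Psi(y_2)$ has type $A_1^mX_{n-2m}$. The systems $B_j$ and $C_j$ have $2j^2$ roots, and $D_j$ has $2j(j-1)$. So $|\Psi(y_1)|=|\Psi(y_2)|$ gives $2n=3m+1$ in types $B$ and $C$, and $2n=3m+2$ in type $D$. As $n\geq2m$, we obtain $(n,m)=(2,1)$ and $(n,m)=(4,2)$, respectively.

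In both cases $n=2m$. If $p>2m+1$, then some power $y^j\neq 1$ has no eigenvalue in common with $y$. Then $y\oplus y^j\oplus 1$ is regular, while $y_2$ is not. So $p=2m+1$, and $(S,p)$ is $(PSp_4(q),3)$, or $(P\Omega_8^+(q),5)$ with $q\equiv\pm2\pmod5$. In the first case the roots of $\Psi(y_1)$ and $\Psi(y_2)$ have different lengths, so $q$ is even. In both cases $y_1$ and $y_2$ have fixed spaces of different dimensions, and so are not conjugate in $H^*$. Thus (3) holds.

\smallskip
(iv) \emph{Exceptional groups with $a\geq3$.} Some maximal torus of $H^*$ contains an elementary abelian subgroup of $S^*$ of rank $k$, where $k=a$ if $p\nmid|Z|$, and $k=5$ in type $E_6^\ep$ with $p=3\mid q-\ep$. The types $F_4$, $E_6$, $E_7$, $E_8$ have $24$, $36$, $63$, $120$ positive roots, respectively.

If $d\leq2$, then $k\geq4$ in types $F_4$ and $E_6$, and $k\geq7$ in types $E_7$ and $E_8$. So $(p^k-1)/(p-1)$ is at least $40$ and $1093$, respectively. If $d\geq3$, then either the type is $E_6$ or $E_7$, with $d\in\{3,6\}$, $k=3$ and $p\geq7$, or the type is $E_8$, with $k=4$ and $p\geq5$. So $2(p^k-1)/(p-1)$ is at least $114$ and $312$, respectively. All these cases contradict Lemma \ref{count}.

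\smallskip
(v) \emph{Exceptional groups with $a=2$ and $p=3$.} Here $S$ is $G_2(q)$, ${}^3D_4(q)$ or ${}^2F_4(q)$. In $G_2(q)$ there are elements $s$ of order $3$ with $\Psi(s)$ of types $A_2$ and $A_1$, and in ${}^3D_4(q)$ of types $A_2$ and $A_1^3$ \cite[Table 4.7.3A]{GLS}. So these groups are excluded. The group ${}^2F_4(q)$ has a single class of elements of order $3$, with centralizer $SU_3(q)$ \cite{Ma,Sh}. This centralizer contains a Sylow $3$-subgroup, which has exponent $3$ exactly when $(q+1)_3=3$.

\smallskip
(vi) \emph{Exceptional groups with $a=2$ and $p\geq5$.} We use the theory of Sylow $\Phi$-tori and the tables of their relative Weyl groups and of $\Phi$-split Levi subgroups. See \cite[Chapter 25]{MT}, \cite[Section 3.5]{GM} and \cite{BMM}, and also \cite{Ma,Sh} for ${}^2F_4(q)$.

A Sylow $p$-subgroup $P$ of $H^*$ lies in $S^*$ and in a Sylow $\Phi$-torus. It is homocyclic of rank $2$ and exponent $\Phi(q)_p$ (read $\Phi(\sqrt q)_p$ for ${}^2F_4(q)$). By hypothesis this exponent is $p$, so $P$ is a plane over $\mathbb F_p$. The group $W_\Phi=N_{H^*}(P)/C_{H^*}(P)$ is the relative Weyl group of the torus. It is a complex reflection group of order prime to $p$, and acts on $P$ through the reduction of its reflection representation. So its reflecting lines in $P$ and their stabilizers are as in characteristic $0$. Table \ref{tab2} lists all cases, using Shephard--Todd notation. The last column gives the lengths of the $W_\Phi$-orbits of reflecting lines and, where needed, the type of $\Psi(s)$ for $s$ spanning such a line. A tilde indicates short roots.

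\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
$$\begin{array}{l|l|l|l}
\text{type} & d & W_\Phi & \text{orbits of reflecting lines}\\ \hline
G_2 & 1,2 & I_2(6) & 3\ [A_1],\ \ 3\ [\tilde A_1]\\
{}^3D_4 & 1,2 & I_2(6) & 3\ [A_1],\ \ 3\ [A_1^3]\\
{}^3D_4 & 3,6 & \ST_4 & 4\\
F_4 & 3,6 & \ST_5 & 4\ [A_2],\ \ 4\ [\tilde A_2]\\
E_6\ (\text{resp. }{}^2E_6) & 6\ (\text{resp. }3) & \ST_5 & 4\ [A_2],\ \ 4\ [A_2^2]\\
F_4,\ E_6^\ep,\ E_7 & 4 & \ST_8 & 6\\
E_8 & 5,10 & \ST_{16} & 12\\
E_8 & 8 & \ST_9 & 6,\ \ 12\\
E_8 & 12 & \ST_{10} & 6,\ \ 8\\
{}^2F_4,\ p\mid q-1 & & I_2(8) & 4\ [A_1\tilde A_1],\ \ 4\ [B_2]\\
{}^2F_4,\ p\mid q+1 & & \ST_{12} & 12\\
{}^2F_4,\ p\mid q^2+1 & & \ST_8 & 6
\end{array}$$
\caption{Exceptional groups with $a=2$.}\label{tab2}
\end{table}

By Burnside's fusion theorem and the Frattini argument, the normalizer of $P$ in $\Aut(S^*)$ is transitive on the $p+1$ lines of $P$. It normalizes $W_\Phi$. So every line is a reflecting line, and all $W_\Phi$-orbits of lines have the same length. This excludes $\ST_4$, $\ST_9$ and $\ST_{10}$. The rows in which $|\Psi(s)|$ takes two values are excluded as well.

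The rows for $G_2$, for $F_4$ with $\ST_5$, and for $\ST_{12}$ give $p=5$, $7$ and $11$, respectively. Root lengths force $r=3$ in the first of these and $r=2$ in the second. In these three cases $W_\Phi$ is intransitive on $P\setminus\{1\}$: there are two orbits of lines in the first two, and $|\ST_{12}|=48<120$. So (3) holds.

There remain $\ST_8$ with $p=5$ and $\ST_{16}$ with $p=11$. The conditions in Table \ref{tab1} say exactly that we are in one of these cases and $P$ has exponent $p$. Conversely, assume these conditions. The groups $\ST_8$ and $\ST_{16}$ have orders $96$ and $600$, and the pointwise stabilizer of a reflecting line has order $4$ and $5$, respectively. So $W_\Phi$ has an orbit of length $p^2-1$ on $P$, and $H^*$ has a single class of non-trivial $p$-elements. The centralizer of such an element is the $\Phi$-split Levi subgroup belonging to a reflecting line. Its order, taken from the tables quoted above, is the one in Table \ref{tab1}.
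\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{main}}\label{sec5}

\begin{proof}[Proof of Theorem {\rm\ref{th1}}]
We begin with the two small families. Let $H=SL_2(q)$, $p=2$ and $q\equiv\ep\pmod4$, and let $T$ be a maximal torus of order $q-\ep$. Every element of $H$ with non-central $2$-part is conjugate to a regular element of $T$, and there $\chi$ agrees with ${}^*R_T(\chi)$ by (F3). The only non-trivial unipotent character is $St$. As $R_T(1_T)=1_H+\ep St$, it is $2$-constant on $S$ with value $\ep$.

By Lemma \ref{tori} and Proposition \ref{conj}, a non-unipotent example requires $(q-\ep)_2=4$, and must occur in $R_T(\lam)$ for the character $\lam$ of order $2$. We have $R_T(\lam)=\ep(\chi_1+\chi_2)$, where $\chi_1,\chi_2$ are the characters of degree $(q+\ep)/2$. If $(q-\ep)_2=4$, then ${}^*R_T(\chi_i)=\ep\lam$ takes the value $-\ep$ on $\varSigma_2(T/Z)$. This gives (1).

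Let $H=SL_3^\ep(q)$ with $p=3=(q-\ep)_3$, and let $T$ be a maximal torus of order $(q-\ep)^2$. The other maximal tori have $Z$ as Sylow $3$-subgroup, and the non-central $3$-elements of $T$ have three distinct eigenvalues. So again every element with non-central $3$-part is conjugate to a regular element of $T$. Let $\lam,\bar\lam$ be the characters of order $3$ of $T/Z$. Then
$$R_T(1_T)=1_H+2\psi+\ep St,\qquad R_T(\lam)=R_T(\bar\lam)=\ep(\chi_1+\chi_2+\chi_3),$$
where $\psi$ is the character of $S$ of degree $q^2+\ep q$, and the $\chi_i$ are those of degree $(q+\ep)(q^2+\ep q+1)/3$, see \cite{SF}. By Lemma \ref{tori}, the only candidates are $\psi$, $St$ and the $\chi_i$. Their images under ${}^*R_T$ are $2\cdot1_T$, $\ep\cdot1_T$ and $\ep(\lam+\bar\lam)$. So they are $3$-constant with values $2$, $\ep$ and $-\ep$. This gives (2), in agreement with \cite{Pe}.

Now let $(S,p)$ be any other pair, and let $\chi$ be $p$-constant with value $c\neq0$. Then $\Theta=\chi$ satisfies $(*)$. By Proposition \ref{unip} we are in case (b) of Lemma \ref{tori}, so (2) or (3) of Proposition \ref{conj} holds. In all these cases Lemma \ref{ss} applies, and gives $\chi=\chi_{s_1}+\cdots+\chi_{s_k}$. Hence $k=1$, so $(S,p)$ is in Table \ref{tab1} and $\chi=\chi_s$.

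Conversely, for a pair in Table \ref{tab1} we have $k=1$ by Proposition \ref{conj}. By Lemma \ref{ss}(1), $\chi_s$ is a $p$-constant character of $S$ with value $c=\pm1$. The sign is determined by the congruence $c\equiv|H^*:C_{H^*}(s)|_{r'}\pmod{|S|_p}$, which yields the last column of the table.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By \cite[Theorem 1.5]{PZ}, either (1) or (2) holds, or $G$ is of Lie type of characteristic $r\neq p$ with non-cyclic Sylow $p$-subgroups. In the last case apply Theorem \ref{th1}.
\end{proof}

\section{Almost simple groups}\label{sec6}

In this section $G$, $S$, $\chi$ and $c$ are as in Theorem \ref{th3}. By Lemma \ref{red}, $p\nmid|G:S|$, so $S$ has non-cyclic Sylow $p$-subgroups. In the next three lemmas we assume that $\chi|_S$ is reducible. By Lemma \ref{coset}, this implies:
\begin{equation}\label{noinv}
\text{no $S$-class of non-trivial $p$-elements is $G$-invariant.}
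\end{equation}
We regard $\Alt_6$ as $PSL_2(9)$.

\begin{lemma}\label{spor}
$S$ is a group of Lie type.
\end{lemma}

\begin{proof}
Otherwise $|G:S|=2$, $p$ is odd and $p^2$ divides $|S|$. If $G=\Sym_n$, then $n\geq2p$ and a $p$-cycle commutes with a transposition, contrary to \eqref{noinv}. If $S$ is the Tits group, then $p\in\{3,5\}$ and $S$ has a single class of elements of order $p$, again contrary to \eqref{noinv}.

For the other sporadic groups with outer automorphisms, a suitable involution in $G\setminus S$ centralizes the following subgroup $C$ of $S$, see \cite{ATLAS}.
$$\begin{array}{c|cccccc}
S & M_{12} & M_{22} & J_2 & J_3 & HS & McL\\
C & \Alt_5 & SL_3(2) & SL_3(2) & PSL_2(17) & \Alt_8 & M_{11}\\ \hline
S & Suz & He & O'N & Fi_{22} & HN & Fi_{24}'\\
C & J_2 & 3.\Alt_7 & J_1 & \Omega_8^+(2) & \Alt_{10} & Fi_{23}
\end{array}$$
By \eqref{noinv}, $p\nmid|C|$. This leaves only $S=J_2$ and $p=5$.

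In this case $\chi$ is induced from $S$, so $\chi(1)\in\{28,42,140,378,448\}$. Since $c\equiv\chi(1)\pmod{25}$, we have $|c|\geq2$. Let $\delta$ be the proportion of $5$-singular elements in $G$. The $5$-singular classes of $S$ come in five pairs, with centralizer orders $300$, $50$, $20$, $10$, $15$, so $\delta\geq6/25$. As $(\chi,1_G)=0$, the sum of $\chi$ over the $5$-regular elements is $-c\delta|G|$. The Cauchy--Schwarz inequality now gives
$$1=(\chi,\chi)\geq c^2\delta+\frac{c^2\delta^2}{1-\delta}=\frac{c^2\delta}{1-\delta}\geq\frac{24}{19},$$
a contradiction.
\end{proof}

\begin{lemma}\label{def}
If $S$ has characteristic $p$, then Theorem {\rm\ref{th3}(2)} holds.
\end{lemma}

\begin{proof}
We use the description of $\Aut(S)$ in \cite[Section 2.5]{GLS}. Suppose that $S$, twisted or not, has type $B_2$ or $F_4$ with $p=2$, or type $G_2$ with $p=3$. Then $\Aut(S)=S\langle\gamma\rangle$, where $\gamma$ centralizes a subgroup ${}^2B_2(2)$, ${}^2F_4(2)$ or ${}^2G_2(3)$. This contradicts \eqref{noinv}. In the remaining groups the set of long root elements is $\Aut(S)$-invariant, and it is a single $S$-class unless $S=PSp_{2n}(q)$ with $q$ odd and $n\geq1$. In the latter case, if $n\geq2$, the non-trivial elements of the short root subgroups lie in a single $S$-class, which is again $\Aut(S)$-invariant. So \eqref{noinv} forces $S=PSL_2(q)$ with $q=p^f$ odd.

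Put $L=G\cap P\Sigma L_2(q)$. Then $|G:L|\leq2$ and $L/S$ is cyclic. Field automorphisms centralize elements of order $p$, so every coset of $S$ in $L$ contains a $p$-singular element. Let $\theta$ be an irreducible constituent of $\chi|_S$. Since $G/S$ is abelian, the inertia group of $\theta$ is normal in $G$, and $\chi$ vanishes outside it. So this group contains $L$, and every irreducible character of $L$ over $\theta$ extends $\theta$. As $\chi|_S$ is reducible, $|G:L|=2$ and $\chi|_S=\theta+\theta^g$ with $g\in G\setminus L$.

Clearly $\theta\neq St$. If $\theta(1)=(q+\ep)/2$, then $\theta^g$ is the other character of this degree, so $\chi(1)=q+\ep$ and $c=\ep$. If $\theta(1)=q+\ep$, then $\chi(1)=2q+2\ep$ and $c=2\ep$. In this last case suppose that $f$ is odd. Then $G/S$ is cyclic and $G=L\cdot PGL_2(q)$ fixes $\theta$, so $\chi|_S$ is irreducible. Hence $f$ is even.
\end{proof}

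\begin{lemma}\label{cross}
If $S$ has characteristic $r\neq p$, then Theorem {\rm\ref{th3}(3)} holds.
\end{lemma}

\begin{proof}
Write $\chi|_S=e\Theta$ with $\Theta$ multiplicity free. Then $\Theta$ satisfies $(*)$, with value $c/e$.

For the pairs $(S,p)$ of Theorem \ref{th1}, the group $S$ has a single class of elements of order $p$. This is well known in cases (1) and (2). In case (3) it follows from Proposition \ref{conj}, since $S\cong S^*$ and $H^*=S^*T^*$ for every maximal torus $T^*$. So these pairs are excluded by \eqref{noinv}. By Lemma \ref{tori} and Propositions \ref{unip} and \ref{conj}, case (b) of Lemma \ref{tori} holds and $(S,p)$ is one of the pairs in Theorem \ref{th3}(3). By Lemma \ref{ss}, $\Theta=\sum_j\chi_{s_j}$ and $c=\pm e$.

It remains to prove that $e=1$. This is clear if $\Out(S)$ is cyclic, so let $S=P\Omega_8^+(q)$ and $p=5$. Here $q=r^f\equiv\pm2\pmod5$, so $f$ is odd. Let $\tilde S$ be the group of inner-diagonal automorphisms. Then $\Aut(S)/\tilde S\cong\Sym_3\times C_f$. The group $\tilde S/S$ is trivial or a four-group; in the latter case $C_f$ centralizes it and $\Sym_3$ permutes its involutions naturally.

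An element of order $5$ of $\Omega_8^+(q)$ has characteristic polynomial $(x-1)^4\Phi_5$ or $\Phi_5^2$. The first polynomial gives one class of $H^*$ and the second gives two. So there are three characters $\chi_{s_j}$. Field automorphisms fix the first class and have odd order, so they fix all three classes. By (F2), both $\tilde S$ and $C_f$ fix each $\chi_{s_j}$. On the other hand, $G$ permutes the $\chi_{s_j}$ transitively. Hence $\Sym_3$ acts naturally on them, and the image of $G$ in $\Sym_3$ has order divisible by $3$. It follows that $L=G\cap\tilde S$ is either $S$ or $\tilde S$.

An irreducible constituent of $\chi|_L$ lies over exactly one $\chi_{s_j}$. So its inertia group in $G$, taken modulo $L$, embeds in the cyclic group $C_2\times C_f$. Therefore $\chi|_L$ is multiplicity free. If $L=S$, this says that $e=1$. If $L=\tilde S$, then $\chi|_L$ satisfies $(*)$ for the adjoint group, and its constituents are not unipotent. Lemmas \ref{tori} and \ref{ss} for this group give $c=\pm1$, and again $e=1$.
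\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th3}}]
If (1) fails, apply Lemmas \ref{spor}, \ref{def} and \ref{cross}.
\end{proof}

Examples for Theorem \ref{th3}(3) are provided by the groups
$$Sp_4(32).2,\quad \Omega_8^+(2).3,\quad G_2(9).4,\quad F_4(2).2,\quad {}^2F_4(32).5.$$
In these cases $H^*\cong S$, and $S$ has $2$, $3$, $4$, $2$, $5$ classes of non-trivial $p$-elements, respectively. Graph automorphisms permute transitively the classes of subgroups of order $p$, and the standard field automorphism maps the class of $s$ to that of $s^r$. So $G/S$ permutes regularly both these classes of elements and the characters $\chi_{s_j}$. Hence $\varSigma_p(G)\subseteq S$, and $\chi_{s_1}^G$ is irreducible and $p$-constant by Lemma \ref{ss}(1).

\section{Proof of Theorem \ref{th4}}\label{sec7}

We may assume that $|c|\geq2$. Since $c\neq\chi(1)$, the kernel of $\chi$ is a $p'$-group. Preimages of $p$-singular elements are $p$-singular, so $\chi$ is a faithful $p$-constant character of $G/\Ker(\chi)$. Thus we may assume that $\Ker(\chi)=1$.

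By \cite[Theorem 1.3]{PZ} the Sylow $p$-subgroups of $G$ are not cyclic, and by Lemma \ref{red} the group $G$ is almost simple. So Theorem \ref{th3} applies, and its case (3) does not occur. In its case (1), Theorem \ref{main} gives $|c|=2$ and the pairs of Theorem \ref{th4}(1). In its case (2) we get $|c|=2$ and the pairs of Theorem \ref{th4}(2).

For the converse, the pairs in (1) occur with $G=S$, by \cite[Proposition 5.1]{PZ} and Theorem \ref{th1}. Let $S=PSL_2(q)$ with $q=p^{2k}$ odd. Put $G=S\langle g\rangle$, where $g$ is the product of an outer diagonal automorphism and the field automorphism of order $2$. Then $|G:S|=2$, and $g$ interchanges the two classes of elements of order $p$ of $S$. Hence $\varSigma_p(G)\subseteq S$. An irreducible character $\theta$ of $S$ of degree $q-1$ takes the value $-1$ on $\varSigma_p(S)$. It is labelled by a pair $\lam^{\pm1}$, where $\lam\neq1$ has order dividing $(q+1)/2$, and $\theta^g$ is labelled by $\lam^{\pm p^k}$. As $(q+1)/2$ is coprime to $p^k\pm1$, we have $\theta^g\neq\theta$. So $\theta^G$ is irreducible and $p$-constant with value $-2$. (For $q=9$ this is the character of degree $16$ of $M_{10}$ noted in \cite{Pe}.) This proves Theorem \ref{th4}.

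\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
By Theorem \ref{th4}, $p$ is odd, $c=\pm2$, and the Sylow $p$-subgroups of $G$ are isomorphic to those of $S$. These are elementary abelian, of order $9$ in case (1) and $p^{2k}$ in case (2). If $G$ is perfect, then $G/\Ker(\chi)=S$ because $\Out(S)$ is solvable, and Theorem \ref{main} shows that case (1) holds.
\end{proof}

\end{document}
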